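\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\rl}{\mathbb{R}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\prj}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\ai}{\sqrt{-1}}
\newcommand{\Fut}{\mathrm{Fut}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Ric}{\mathrm{Ric}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of Hashimoto's criterion for conically singular cscK metrics on projective completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Hashimoto's theorem concerns the $\prj^1$-bundle that compactifies a pluricanonical bundle over a product of K\"ahler--Einstein Fano manifolds with $b_2=1$. It says that a single log Futaki invariant decides whether a K\"ahler class contains a momentum-constructed metric of constant scalar curvature with a given cone angle along the $\infty$-section. We give a short, self-contained proof for all angles in $[0,\infty)$. The momentum profile is positive by the mean value theorem and the convexity of $1/x$, and the log Futaki invariant is found by one integration by parts. The proof uses no extremal metric, no counting of roots of polynomials, and no formula for the cone angle. We also show by an example that the angle at which the invariant vanishes can be zero or negative.
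\end{abstract}

\tableofcontents

\section{Introduction and statement of the theorem}

\subsection{Cone singularities and the log Futaki invariant}

Consider a compact K\"ahler manifold $X$ of dimension $n$ with a smooth divisor $D$, given in local holomorphic coordinates by $z_1=0$. We write $A\asymp B$ if $A/B$ lies between two positive constants near $D$, and we set
\[
w_\beta:=|z_1|^{2\beta}\quad(\beta>0),\qquad w_0:=(\log|z_1|)^{-2}.
\]

\begin{definition}\label{defcone}
Let $\beta\ge0$. A smooth K\"ahler metric $\sum g_{j\bar k}\ai\,dz_j\wedge d\bar z_k$ on $X\setminus D$ has \textbf{cone angle $2\pi\beta$ along $D$} if
\[
g_{1\bar1}\asymp w_\beta|z_1|^{-2},\qquad g_{1\bar k}=O(w_\beta|z_1|^{-1}),\qquad g_{j\bar k}=O(1)\qquad(j,k\ge2).
\]
It is \textbf{cscK} if its scalar curvature is constant on $X\setminus D$.
\end{definition}

For $\beta>0$ this is the definition of \cite{has}. As there, when $D$ is a section of a $\prj^1$-bundle we take $z_1$ to be a fibre coordinate and $z_2,\dots,z_n$ to be coordinates on the base. Cone angle zero means a Poincar\'e cusp.

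Let $\omega$ be a smooth K\"ahler metric on $X$, with scalar curvature $S(\omega)=\mathrm{tr}_\omega\Ric(\omega)$. Let $\Xi$ be a holomorphic vector field tangent to $D$ with $\iota(\Xi)\omega=-\bar\partial f$, and normalise $f$ by $\int_Xf\omega^n=0$. With this normalisation, Donaldson's \textbf{log Futaki invariant} is
\begin{equation}\label{deffut}
\Fut_{D,\beta}(\Xi,[\omega])=\frac1{2\pi}\int_XfS(\omega)\frac{\omega^n}{n!}-(1-\beta)\int_Df\frac{\omega^{n-1}}{(n-1)!}.
\end{equation}
As the notation indicates, the right hand side is the same for all smooth K\"ahler metrics in the class $[\omega]$ \cite{donconic,futaki}.

\subsection{Hashimoto's theorem}

Let $M=M_1\times\dots\times M_r$, where $M_i$ is a K\"ahler--Einstein Fano manifold of dimension $n_i$ with $b_2(M_i)=1$ and canonical bundle $K_i$. Omitting pullbacks from the notation, put
\[
\mathcal F:=\bigotimes_{i=1}^rK_i^{\otimes l_i}\quad(l_i\in\mathbb Z),\qquad\XX:=\prj(\mathcal F\oplus\cx),\qquad n:=\dim\XX.
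\]
Let $D_0$ be the $0$-section and $D$ the $\infty$-section of $\XX$. If $\zeta$ is a linear fibre coordinate on $\mathcal F$, the fibrewise $\cx^*$-action is generated by $\Xi:=\ai\,\zeta\,\partial/\partial\zeta$. Momentum-constructed metrics on $\XX$ are defined in \S\ref{background}. We give a new proof of the main theorem of \cite{has}, which was offered there as evidence for the log Yau--Tian--Donaldson conjecture.

\begin{theorem}[Hashimoto \cite{has}]\label{main}
Let $[\omega]$ be any K\"ahler class on $\XX$ and let $\beta\in[0,\infty)$. Then $[\omega]$ contains a momentum-constructed cscK metric with cone angle $2\pi\beta$ along $D$ if and only if $\Fut_{D,\beta}(\Xi,[\omega])=0$.
\end{theorem}

The cscK equation is a linear ODE for the momentum profile, and each class has exactly one candidate solution $\varphi_*$. Write $-2\beta_*$ for its slope at the endpoint corresponding to $D$. The theorem follows from two facts: $\varphi_*$ is positive if $\beta_*\ge0$ (Lemma \ref{positivity}), and $\Fut_{D,\beta}$ is a positive multiple of $\beta-\beta_*$ (Lemma \ref{futaki}).

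\begin{remark}\label{compare}
The proof differs from the earlier one in the following respects.
\begin{enumerate}
\item The main difficulty is the positivity of the profile, for which \cite{has} refers to Hwang \cite[Appendix A]{hwang}. The positivity argument of Hwang and Guan \cite{guan,hwang}, in the form given by Apostolov, Calderbank, Gauduchon and T{\o}nnesen-Friedman \cite{acgt}, bounds the number of inflection points of a polynomial in the momentum interval. It does so by locating roots of the second derivative outside the interval and comparing their number with the degree. We keep the idea of studying the sign of the second derivative, but replace the root count by the observation that this is the sign of a convex function. The same few lines then cover the angle zero. (This comparison is with the account in \cite{acgt}; we have not consulted Hwang's appendix itself.)
\item In \cite{has} the invariant is evaluated on the extremal metric provided by Hwang's existence theorem. Two closed formulae for the angle, one from the ODE and one from the invariant, are then derived and seen to agree. We subtract the ODE from the scalar curvature formula of an elementary reference metric, and need neither the extremal metric nor these formulae. Computing the classical Futaki invariant by parts from an arbitrary profile is a known device; see \cite{acgt,dontoric} and \cite[Appendix A]{zz}.
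\item The convergent expansions in $|z_1|^{2\beta}$ used in \cite{has} are not needed for this theorem, since the usual argument for smooth extension also identifies the cone angle.
\end{enumerate}
Among related results, Li \cite{li} reduces the existence of admissible extremal metrics with equal cone angles along both sections to the positivity of a polynomial. Keller and Zheng \cite{kz} prove that the log Futaki invariant obstructs cscK cone metrics on general manifolds, working with $\beta<1/2$ in suitable H\"older spaces.
\end{remark}

\begin{remark}\label{sign}
The hypothesis $\beta\ge0$ is used in an essential way. Alongside Theorem \ref{main}, it is asserted in \cite{has} that $\varphi_*$ is positive in every K\"ahler class, and hence that $\beta_*\ge0$ always. This further assertion is false: Remark \ref{example} gives classes with $\beta_*<0$. It also gives a class with $\beta_*=0$, a case for which \cite{has} had no example.
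\end{remark}

\subsection{Organisation of the paper}

In \S\ref{momentum} we set up the momentum construction and prove the three standard facts about it that we need. Theorem \ref{main} is proved in \S\ref{proof}, which ends with the examples.

\section{Momentum-constructed metrics}\label{momentum}

\subsection{Background}\label{background}

The construction goes back to Calabi \cite{calabi} and Koiso--Sakane \cite{ks}, and we use the formulation of Hwang and Singer \cite{hwang,hs}. The results of this section and their proofs are essentially known; see also \cite[\S1]{acgt}, \cite[\S2]{li} and \cite[\S2.6]{tz}.

Normalise the K\"ahler--Einstein metric $\omega_i$ on $M_i$ by $\Ric(\omega_i)=\omega_i$. These metrics induce a hermitian norm on $\mathcal F$, whose logarithm $t$ is a smooth function on $\XX^\circ:=\XX\setminus(D_0\cup D)$. Locally $t=\log|\zeta|+\psi$ for a smooth function $\psi$ on the base. With $d^c:=\ai(\bar\partial-\partial)$ we have
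\[
dd^ct=\sum_il_i\omega_i.
\]

\begin{definition}
\textbf{Momentum data} are real numbers $a_1,\dots,a_r$ and $b>0$ such that
\[
\omega_M(\tau):=\sum_i(a_i+l_i\tau)\,\omega_i>0\qquad\text{for all }\tau\in[-b,b].
\]
A \textbf{momentum profile} is a smooth function $\varphi$ on $[-b,b]$ that is positive on $(-b,b)$ and vanishes at $\pm b$.
\end{definition}

Given a profile, the solution of $d\tau/dt=\varphi(\tau)$ with $\tau(0)=0$ is an increasing diffeomorphism $\rl\to(-b,b)$. Thus $\tau$ becomes a function on $\XX^\circ$, which extends continuously by $-b$ on $D_0$ and by $b$ on $D$. The form
\begin{equation}\label{ansatz}
\omega_\varphi:=\omega_M(0)+d(\tau\,d^ct)=\omega_M(\tau)+\varphi(\tau)\,dt\wedge d^ct
\end{equation}
is a K\"ahler metric on $\XX^\circ$, and such metrics are called \textbf{momentum-constructed}. Contracting \eqref{ansatz} with $\Xi$ gives $\iota(\Xi)\omega_\varphi=-\bar\partial\tau$. Primes will denote derivatives in $\tau$.

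\subsection{Cone angle, K\"ahler class and scalar curvature}

\begin{lemma}\label{ends}
Let $\varphi$ be a momentum profile and let $\beta\ge0$.
\begin{enumerate}
\item If $\omega_\varphi$ has cone angle $2\pi\beta$ along $D$, then $\varphi'(b)=-2\beta$. The converse holds near $D$ if $\beta>0$, and also if $\beta=0$ and $\varphi''(b)>0$.
\item $\omega_\varphi$ extends as a smooth K\"ahler metric across $D$ (resp.~$D_0$) if and only if $\varphi'(b)=-2$ (resp.~$\varphi'(-b)=2$). In that case $\tau$ extends smoothly too.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $D$ put $z_1=1/\zeta$. Then $t=\psi-\log|z_1|$, and
\begin{equation}\label{local}
\omega_\varphi=\omega_M(\tau)+\frac{\varphi(\tau)}{2|z_1|^2}\,\ai\,\vartheta\wedge\bar\vartheta,\qquad\vartheta:=dz_1-2z_1\partial\psi.
\end{equation}
So the estimates of Definition \ref{defcone} hold if and only if $\varphi\asymp w_\beta$. This means that, as $t\to\infty$, we have $\varphi\asymp e^{-2\beta t}$ if $\beta>0$ and $\varphi\asymp t^{-2}$ if $\beta=0$. Either condition gives $t^{-1}\log\varphi\to-2\beta$. Since $\frac d{dt}\log\varphi=\varphi'(\tau)\to\varphi'(b)$, it forces $\varphi'(b)=-2\beta$.

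Conversely, if $\varphi'(b)=-2\beta<0$, then
\[
\frac d{d\tau}\bigl(2\beta t+\log(b-\tau)\bigr)=\frac{2\beta}{\varphi}-\frac1{b-\tau}
\]
is smooth up to $\tau=b$. Hence $s:=e^{-2\beta t}$ is $b-\tau$ times a smooth positive function of $\tau$. By the inverse function theorem, $\tau$ and $\varphi/s$ are smooth functions of $s\in[0,\epsilon)$, and $\varphi/s>0$ there. In particular $\varphi\asymp e^{-2\beta t}$. If instead $\varphi'(b)=0<\varphi''(b)$, then $\varphi\asymp(b-\tau)^2$, so $t=\int_0^\tau dx/\varphi(x)\asymp(b-\tau)^{-1}$ and $\varphi\asymp t^{-2}$. This proves the first item.

If $\omega_\varphi$ extends as a metric across $D$, then $\varphi\asymp|z_1|^2$, so $\varphi'(b)=-2$. If $\varphi'(b)=-2$, then $s=e^{-2\psi}|z_1|^2$ is smooth across $D$. So are $\tau$ and the positive function $\varphi/|z_1|^2$, and therefore \eqref{local} is smooth and positive. For $D_0$, replace $(\zeta,t,\tau)$ by $(1/\zeta,-t,-\tau)$.
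\end{proof}

\begin{lemma}\label{classes}
For every profile $\varphi$, the form $\omega_\varphi$ defines a closed current on $\XX$ of class
\begin{equation}\label{class}
\sum_ia_i[\omega_i]+2\pi b\,([D_0]+[D]).
\end{equation}
Every K\"ahler class on $\XX$ has this form for exactly one choice of momentum data.
\end{lemma}

\begin{proof}
The form $\omega_\varphi$ is integrable, by \eqref{local}, its analogue at $D_0$, and $\int_\rl\varphi\,dt=2b$. So is $\tau\,d^ct=\tau\,(d\arg\zeta+d^c\psi)$. For a smooth $(2n-2)$-form $\eta$ on $\XX$, apply Stokes' theorem to $\tau\,d^ct\wedge\eta$ on $\{|t|\le T\}$ and let $T\to\infty$. This gives
\[
\int_\XX(\omega_\varphi-\omega_M(0))\wedge\eta-\int_\XX\tau\,d^ct\wedge d\eta=2\pi b\int_{D_0}\eta+2\pi b\int_D\eta,
\]
which is the first claim.

Fano manifolds have $b_1=0$, and $b_2(M_i)=1$. By the K\"unneth and Leray--Hirsch theorems, the classes $[\omega_i]$ and $[D_0]+[D]$ therefore form a basis of $H^2(\XX,\rl)$. So every class is \eqref{class} for unique real numbers $a_i$ and $b$. This class has degree $4\pi b$ on a fibre. It restricts to $[\omega_M(-b)]$ on $D_0$ and to $[\omega_M(b)]$ on $D$, because the normal bundles are $\mathcal F$ and $\mathcal F^{-1}$, and $2\pi c_1(\mathcal F)=-\sum l_i[\omega_i]$. If the class is K\"ahler, it follows that $b>0$ and $a_i\pm l_ib>0$.
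\end{proof}

Given momentum data, we define
\begin{equation}\label{QR}
Q(\tau):=\prod_i(a_i+l_i\tau)^{n_i},\qquad R(\tau):=\sum_i\frac{n_i}{a_i+l_i\tau},\qquad\Omega:=\bigwedge_i\frac{\omega_i^{n_i}}{n_i!},\qquad V:=\int_M\Omega,
\end{equation}
so that $\omega_M(\tau)^{n-1}/(n-1)!=Q(\tau)\,\Omega$.

\begin{lemma}\label{curvature}
For every profile $\varphi$ and every continuous function $u$ on $[-b,b]$,
\[
\int_\XX u(\tau)\frac{\omega_\varphi^n}{n!}=2\pi V\int_{-b}^buQ\,d\tau,\qquad S(\omega_\varphi)=R-\frac{(\varphi Q)''}{2Q}.
\]
\end{lemma}

\begin{proof}
By \eqref{ansatz},
\[
\frac{\omega_\varphi^n}{n!}=Q\,\Omega\wedge d\tau\wedge d\arg\zeta=\varphi Q\,\Omega\wedge\frac{\ai\,d\zeta\wedge d\bar\zeta}{2|\zeta|^2}.
\]
The first expression gives the integral formula. The second gives
\[
\Ric(\omega_\varphi)=\sum_i\omega_i-\frac12dd^c\log(\varphi Q)=\sum_i\omega_i-\frac12d(v\,d^ct),\qquad v:=\frac{(\varphi Q)'}Q.
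\]
With respect to $\omega_\varphi$, the trace of $\sum\omega_i$ is $R$. The trace of $d(v\,d^ct)=v'\,d\tau\wedge d^ct+v\sum l_i\omega_i$ is $v'+vQ'/Q=(\varphi Q)''/Q$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We fix a K\"ahler class $[\omega]$ and take its momentum data from Lemma \ref{classes}.

\subsection{Construction and positivity of the profile}

By Lemmas \ref{ends} and \ref{curvature}, $\omega_\varphi$ is smooth across $D_0$ and has constant scalar curvature $\sigma$ if and only if $F=\varphi Q$ satisfies
\begin{equation}\label{ode}
F''=2Q\,(R-\sigma),\qquad F(-b)=0,\qquad F'(-b)=2Q(-b),\qquad F(b)=0.
\end{equation}
This problem has exactly one solution $(F,\sigma)$. Indeed, the first three conditions say that
\[
F(\tau)=2Q(-b)(\tau+b)+2\int_{-b}^\tau(\tau-x)\,Q(x)\,(R(x)-\sigma)\,dx,
\]
and then $F(b)$ is an affine function of $\sigma$ with negative slope. From now on $(F,\sigma)$ denotes this solution, and we set
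\[
\varphi_*:=F/Q,\qquad\beta_*:=-\tfrac12\varphi_*'(b)\in\rl.
\]

\begin{lemma}\label{positivity}
If $\beta_*\ge0$, then $\varphi_*>0$ on $(-b,b)$. If $\beta_*=0$, then moreover $\varphi_*''(b)>0$.
\end{lemma}

\begin{proof}
The function $R$ is convex on $[-b,b]$, since each of its terms in \eqref{QR} is. We claim that
\begin{equation}\label{claim}
\text{if }-b<p<q\le b\text{ and }F'(p)\le0\le F'(q),\text{ then }F''>0\text{ on }[q,b].
\end{equation}
Since $F'(-b)>0$, the mean value theorem gives $x\in(-b,p)$ and $y\in(p,q)$ with $F''(x)<0\le F''(y)$. By \eqref{ode} this means $R(x)<\sigma\le R(y)$. Convexity then gives $R>\sigma$ on $(y,b]$, which proves \eqref{claim}.

Suppose that $F(c)\le0$ for some $c\in(-b,b)$. Since $F(\pm b)=0$, the mean value theorem gives $p\in(-b,c)$ and $q\in(c,b)$ as in \eqref{claim}. Hence $F'(b)>F'(q)\ge0$, that is, $\beta_*<0$. This proves the first statement. If $\beta_*=0$, apply \eqref{claim} with $q=b$ and with $p$ given by Rolle's theorem. We get $Q(b)\varphi_*''(b)=F''(b)>0$.
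\end{proof}

\begin{remark}
Only the convexity of $R-\sigma$ was used, so $\sigma$ may be replaced by an affine function of $\tau$. The same argument therefore gives the positivity needed for Hwang's extremal metrics on $\XX$ \cite{hwang}.
\end{remark}

\subsection{The log Futaki invariant as a boundary term}

Let $\bar\tau:=\int_{-b}^b\tau Q\,d\tau\big/\int_{-b}^bQ\,d\tau$. Since $Q>0$, we have $\bar\tau<b$.

\begin{lemma}\label{futaki}
For every $\beta$ we have $\Fut_{D,\beta}(\Xi,[\omega])=V\,Q(b)\,(b-\bar\tau)\,(\beta-\beta_*)$.
\end{lemma}

\begin{proof}
The profile $\phi:=(b^2-\tau^2)/b$ has $\phi'(\pm b)=\mp2$. So $\omega_\phi$ is a smooth K\"ahler metric in $[\omega]$, by Lemmas \ref{ends} and \ref{classes}. The normalised potential of $\Xi$ for this metric is $f=\tau-\bar\tau$. Put $G:=(\varphi_*-\phi)Q$. Lemma \ref{curvature} and \eqref{ode} give
\[
(S(\omega_\phi)-\sigma)\,Q=\tfrac12G'',\qquad G(\pm b)=G'(-b)=0,\qquad G'(b)=2(1-\beta_*)Q(b).
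\]
As $f$ has mean zero, we may subtract $\sigma$ from $S(\omega_\phi)$ in the first term of \eqref{deffut}. That term is therefore
\[
\frac V2\int_{-b}^bfG''\,d\tau=\frac V2\bigl[fG'-G\bigr]_{-b}^b=(1-\beta_*)\,V\,Q(b)\,(b-\bar\tau).
\]
On $D$ we have $f=b-\bar\tau$, and $\omega_\phi|_D=\omega_M(b)$ by \eqref{local}. So the term subtracted in \eqref{deffut} is $(1-\beta)\,V\,Q(b)\,(b-\bar\tau)$.
\end{proof}

\subsection{End of the proof and examples}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{futaki}, $\Fut_{D,\beta}(\Xi,[\omega])=0$ if and only if $\beta=\beta_*$.

Suppose that $\omega_\varphi\in[\omega]$ is cscK with cone angle $2\pi\beta$ along $D$. By Lemma \ref{classes}, its momentum data are the ones fixed above. Then $\varphi Q$ solves \eqref{ode}, so $\varphi=\varphi_*$, and Lemma \ref{ends} gives $\beta=\beta_*$.

Suppose conversely that $\beta_*=\beta\ge0$. By Lemma \ref{positivity}, $\varphi_*$ is a momentum profile, and $\varphi_*''(b)>0$ if $\beta=0$. By Lemma \ref{ends}, $\omega_{\varphi_*}$ is smooth on $\XX\setminus D$ and has cone angle $2\pi\beta$ along $D$. It lies in $[\omega]$ by Lemma \ref{classes}, and its scalar curvature is the constant $\sigma$ by Lemma \ref{curvature}.
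\end{proof}

\begin{remark}\label{example}
Let $M=\prj^1\times\prj^1$ and $(l_1,l_2)=(-k,m)$, where $k$ and $m$ are positive integers. The numbers $(a_1,a_2)=(k,m)$ and any $b\in(0,1)$ are momentum data. They define a K\"ahler class, namely that of the smooth metric $\omega_\phi$. Here
\[
Q=km\,(1-\tau^2),\qquad QR=(m+k)+(m-k)\tau.
\]
Multiply the equation in \eqref{ode} by $\tau$ and integrate over $[-b,b]$. Since $Q$ is even, $\sigma$ drops out, and we get $2b\,Q(b)(1-\beta_*)=\frac43(m-k)b^3$. Thus
\[
\beta_*=1-\frac{2(m-k)\,b^2}{3km\,(1-b^2)}.
\]
For $k>m$ this takes every value greater than $1$, and for $k=m$ it equals $1$. For $(k,m)=(1,2)$ we have
\[
\beta_*=\frac{3-4b^2}{3(1-b^2)},
\]
which decreases from $1$ to $-\infty$ as $b$ runs through $(0,1)$. At $b=\sqrt3/2$, Theorem \ref{main} gives a cscK metric with a Poincar\'e cusp along $D$. For $b>\sqrt3/2$ we have $\varphi_*'(b)>0$, so $\varphi_*$ is negative just below $b$. These classes contain no momentum-constructed cscK metric that is smooth on $\XX\setminus D$, whatever the cone angle.
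\end{remark}

\end{document}
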